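# Efficient inference for principal eigenvalues and eigenvectors under unknown serial dependence in high-dimensional elliptical models

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing moment-free tests for the principal components of a large elliptical panel assume independent observations. We show that, in high dimensions, serial dependence can be removed at no first-order cost without being modelled. We cut the sample into time blocks, average the projectors onto the spans of the centered blocks, and transform the average $\bar P$ into $\bar P(I-\bar P)^{-1}$. After trace normalization, this matrix agrees in every direction with the sample covariance matrix of independent Gaussian data, up to a remainder smaller than the sampling error. The temporal covariance is common to all series, but it may be random and nonstationary. Long memory, unit roots, scalar BEKK volatility and arbitrarily heavy tails are covered. The only restriction on dependence is that an index of canonical correlation between blocks stays below one. We find exactly how fast this index may approach one before no estimator can have the same property. Two-sample tests for eigenvalues and eigenspaces, and a test for an eigenvalue break at an unknown date, follow without any long-run variance estimation.

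## 1 Introduction

### 1.1 Background and motivation

When the factor structure of a panel changes, one wants to know whether a component became stronger or changed direction. Fan, Li, Xia and Zheng (2024) answer this with separate two-sample tests for eigenvalues and eigenvectors, under fourth moments. Xu, Wen and Feng (2026) remove the upper-tail moment conditions for elliptical data by orthogonalizing the score of Tyler (1987). Their implementation needs a sparse idiosyncratic matrix and bounds on inverse radial moments.

Both papers assume independent observations, although both study financial time series. Xu, Wen and Feng list three open directions: temporal dependence, a search over break dates, and repeated eigenvalues. They expect the first to require a long-run covariance estimator.

For the usual estimators, dependence is costly. If $N$ Gaussian observations have temporal covariance $R$, the relative variance of the sample covariance matrix is multiplied by $N\operatorname{tr}(R^2)/(\operatorname{tr}R)^2$. Under strong long memory the root-$N$ rate is lost. With unit roots, spurious factors appear (Onatski and Wang, 2021).

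Corrections are known for particular dynamics. Tian and Yao (2020) estimate a Toeplitz $R$ and obtain operator-norm consistent whitening for stationary data with bounded cross-sectional spectrum. Ding and Zheng (2022) fit a scalar BEKK model and restore the Marčenko–Pastur limit. Neither result gives root-$N$ inference for factor eigenvalues.

Our construction has two close antecedents. Cen, Yan and Cho (2026) average projectors onto block spans and obtain rates for the loading space from independent elliptical data. Dereziński, Liang, Liao and Mahoney (2020) show that the expected residual projector of a random sketch is approximately $(I+\nu\Sigma)^{-1}$ for a scalar $\nu$. We use long blocks, invert this relation, and prove that the result is efficient under unknown dependence.

### 1.2 Our contributions

(i) **Oracle equivalence.** A closed-form estimator matches, to first order, the Gaussian maximum likelihood estimator that knows the location and the whole temporal covariance (Theorem 1). It uses no pilot, no sparsity, no moments and no estimate of the number of factors.

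(ii) **A sharp threshold.** Dependence enters through one index $\varrho$. With block length $b$ and sample size $n$, oracle equivalence holds over $\{\varrho\le1-\delta\}$ if $\delta b/\sqrt n\to\infty$. It is impossible for every estimator if this ratio stays bounded (Theorem 2).

(iii) **Tests.** Within this model we address all three open directions. We obtain two-sample tests for eigenvalues, including weak factors, and for eigenspaces with internal ties. We also obtain an eigenvalue scan over dates (Theorems 3–5). The two samples may be adjacent parts of one dependent series.

### 1.3 Organization and notation

Section 2 states the model. Section 3 contains the estimator and the main theorems, and Section 4 the tests. Section 5 discusses limitations. All proofs are in the Supplementary Material.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\preceq$ for the semidefinite order. The symbol $\lesssim$ hides a constant, and $c$ denotes a positive constant. All parameters may depend on $n\to\infty$.

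## 2 Model and Testing Problems

### 2.1 Elliptical time series

Let $\Sigma\succ0$ be a $d\times d$ shape matrix with $\operatorname{tr}\Sigma=d$, eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ and eigenvectors $u_j$. Our leading model is

$$X:=(x_1-\mu,\dots,x_N-\mu)=\Sigma^{1/2}ZR^{1/2}.\tag{1}$$

Here $Z$ is a $d\times N$ matrix of independent standard normal entries, and $R\succ0$ is an unknown random $N\times N$ matrix independent of $Z$. A random diagonal $R$ produces heavy tails, and its off-diagonal entries produce serial correlation.

Split time into $K$ consecutive blocks $\mathcal I_1,\dots,\mathcal I_K$ of length $b+1$, so that $N=K(b+1)$. Put

$$n=Kb,\qquad h=b/\sqrt n,\qquad V_k=\operatorname{span}\{x_s-x_t:s,t\in\mathcal I_k\}.$$

Only these spans are used, so we state the model in terms of them.

**Assumption 1 (Elliptical time series).** There are $d\times b$ matrices $G_k$ with $V_k=\operatorname{span}(\Sigma^{1/2}G_k)$. There is also a random $n\times n$ matrix $C\succeq0$, with $b\times b$ blocks $C_{kl}$ and $C_{kk}=I$, such that given $C$ the rows of $G=(G_1,\dots,G_K)$ are independent $N(0,C)$ vectors.

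Model (1) satisfies this assumption. Let the columns of $L_k$ be a basis of the contrasts supported on $\mathcal I_k$, normalized by $L_k^\top RL_k=I$. Then take $G_k=ZR^{1/2}L_k$ and $C_{kl}=L_k^\top RL_l$. Independent observations from any elliptical law without an atom at its center also qualify; see Proposition 1.

The singular values of $C_{kl}$ are the canonical correlations between blocks $k$ and $l$ of a single series. Define

$$\varrho^2=\frac1{K^2}\sum_{k\ne l}\|C_{kl}\|_F^2=\frac{\|C-I\|_F^2}{K^2}.$$

**Assumption 2 (Serial dependence).** For a deterministic $\delta\in(0,1]$ with $\delta h\to\infty$, we have $\mathbb P(\varrho\le1-\delta)\to1$.

Dependence within a block is unrestricted, and $\varrho$ need not tend to zero.

**Assumption 3 (Spectrum and block length).** We have $h\to\infty$ and $\varepsilon h^4\to0$, where

$$\varepsilon=\min_{0\le m<d}\Big\{\frac{m+1}{b}+\frac{b\,\lambda_{m+1}}{\sum_{i>m}\lambda_i}\Big\}.$$

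This is an effective-rank condition of the kind used by Bartlett, Long, Lugosi and Tsigler (2020). It permits a growing number of factors of arbitrary strengths and needs no eigengap.

In the factor model of Xu, Wen and Feng, $\varepsilon\lesssim 1/b+b/d$. A suitable $b$ therefore exists whenever $n=o(d^2)$, a restriction their concrete pilot also requires. If $d\gtrsim n$, any $b\asymp n^a$ with $1/2<a<3/5$ satisfies Assumption 3.

### 2.2 Two-sample hypotheses

Let windows $r=1,2$ consist of $K_1\asymp K_2$ blocks, and put $n_r=K_rb$. The windows have their own locations and their own shapes $\Sigma^{(r)}$. For a fixed index set $J$, put $\Theta_J=\sum_{j\in J}u_ju_j^\top$. We test

$$\mathbb H_{0,j}:\ \lambda_j^{(1)}=\lambda_j^{(2)},\qquad\qquad \mathbb H_{0,J}:\ \Theta_J^{(1)}=\Theta_J^{(2)}.$$

For $J=\{j\}$, the second hypothesis is equality of eigendirections.

By the *two-sample model* we mean the following. Assumption 1 holds for all $K_1+K_2$ blocks together, with $\Sigma^{(r)}$ in place of $\Sigma$ in window $r$. The joint index satisfies $\varrho\to0$ in probability, and each window satisfies Assumption 3. The windows need not be independent.

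## 3 Shape Estimation and Spectral Asymptotics

### 3.1 An estimator built from block spans

Let $P_k$ be the orthogonal projector onto $V_k$. Define

$$\bar P=\frac1K\sum_{k=1}^KP_k,\qquad M=\bar P(I-\bar P)^{-1},\qquad \widehat\Sigma=\frac{d\,M}{\operatorname{tr}M}.\tag{2}$$

Set $\widehat\Sigma=I$ if $I-\bar P$ is singular. Write $\widehat\lambda_j$, $\widehat u_j$ and $\widehat\Theta_J$ for the spectral quantities of $\widehat\Sigma$.

A span is unchanged by invertible linear combinations of its generators. Location, volatility and within-block dependence therefore have no effect on the law of $P_k$.

The map $p\mapsto p/(1-p)$ sends $\mathbb EP_k$ to a multiple of $\Sigma$, with relative error $O(1/b)$. This is why we take $b\gg\sqrt n$. That choice leaves only $K\ll\sqrt n$ blocks, so the inversion creates a bias of order $1/K$, which exceeds the sampling error. The proof shows that this bias is proportional to $\Sigma$ to leading order, so trace normalization removes it.

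### 3.2 Asymptotic expansions and limiting distributions

Put $r_n=(\delta h)^{-1}+\varepsilon^{1/2}h^2$. Under our assumptions, $r_n\to0$.

**Theorem 1 (Oracle equivalence).** *Suppose Assumptions 1–3 hold. On an extension of the probability space there are independent $N(0,I_d)$ vectors $z_1,\dots,z_n$ with the following property. Let*

$$S=\frac1n\sum_{t=1}^n\Sigma^{1/2}z_tz_t^\top\Sigma^{1/2},\qquad \widetilde\Sigma=\frac{d\,S}{\operatorname{tr}S}.$$

*Then, for all deterministic sequences of matrices $A,B$ with $d$ rows,*

$$\|A^\top(\widehat\Sigma-\widetilde\Sigma)B\|_F=O_{\mathbb P}\Big(\frac{r_n}{\sqrt n}\,\|\Sigma^{1/2}A\|_F\,\|\Sigma^{1/2}B\|_F\Big).\tag{3}$$

*In model (1), the same bound holds with $S$ replaced by the oracle maximum likelihood estimator $XR^{-1}X^\top/N$.*

The error $A^\top(S-\Sigma)B$ has root mean square of the order in (3) without the factor $r_n$. Vectors $A,B$ give single entries and portfolio variances. The choice $A=B=I$ gives

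$$\|\widehat\Sigma-\widetilde\Sigma\|_F=o_{\mathbb P}(d/\sqrt n).\tag{4}$$

If $d=O(n)$, then (4) and the Hoffman–Wielandt inequality show that the two matrices have the same limiting spectral distribution. No dynamic model has to be fitted.

Call $\lambda_j$ a *regular spike* if, for some fixed $m\ge j$,

$$\lambda_1\asymp\lambda_m\gg d/\sqrt n,\qquad \lambda_{m+1}\le(1-c)\lambda_m,\qquad \lambda_j\le(1-c)d,\qquad \min_{k\ne j}|\lambda_j-\lambda_k|\ge c\lambda_j .$$

This includes pervasive factors and much weaker ones. Define

$$\psi_j(z)=(u_j^\top z)^2-z^\top\Sigma z/d,\qquad v_j=2\big(1-2\lambda_j/d+\|\Sigma\|_F^2/d^2\big).$$

**Corollary 1 (Spiked eigenvalues).** *Under Assumptions 1–3, a regular spike satisfies*

$$\log\widehat\lambda_j-\log\lambda_j=\frac1n\sum_{t=1}^n\psi_j(z_t)+o_{\mathbb P}(n^{-1/2}).$$

*In particular, $(n/v_j)^{1/2}\log(\widehat\lambda_j/\lambda_j)\Rightarrow N(0,1)$.*

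The variance $v_j$ is the one Xu, Wen and Feng obtain under independence, apart from their factor $1+2/d$.

### 3.3 Sharpness of the dependence condition

**Theorem 2 (Lower bound).** *Let $h\to\infty$ and $0\le\delta\le1/2$. Let $\theta\le\min\{1,(4\delta b)^{-1}\}$ satisfy $\theta d\to\infty$. Let $\mathcal P$ consist of the models (1) with nonrandom $R$ for which $\varrho\le1-\delta$, $\lambda_1\le2\theta d$ and $\lambda_2=\dots=\lambda_d$. Then*

$$\inf_{\check\lambda}\ \sup_{\mathcal P}\ \mathbb P\big(|\check\lambda-\lambda_1|\ge\theta d/5\big)\ge\tfrac12-o(1),$$

*where the infimum is over all estimators. Consequently:*

*(a) if $n=o(d^2)$ and $\delta h=O(1)$, no estimator satisfies (4) uniformly over the one-factor models with $\varrho\le1-\delta$;*

*(b) over $\{\varrho\le1\}$, the share $\lambda_1/d$ has no uniformly consistent estimator.*

Thus the requirement $\delta h\to\infty$ cannot be weakened. The term $1/(\delta h\sqrt n)=1/(\delta b)$ in (3) also has the right order. The obstruction is the confounding of row and column correlation discussed by Efron (2009).

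### 3.4 Verifying the dependence condition

**Proposition 1 (Examples).** *Let $b<d$. Assumption 1 holds in each of the following cases.*

*(a) Let $x_t=\mu+\xi_t\Sigma^{1/2}s_t$, where the $s_t$ are independent and uniform on the sphere, and $(\xi_t)$ is any positive process independent of them. Then $\varrho=0$.*

*In (b) and (c), let the coordinates of $(w_t)$ be independent copies of a centered Gaussian process $(y_t)$. Let $(\xi_t)$ be any positive process independent of $(w_t)$. Let $x_t-\mu$ equal either $\xi_t\Sigma^{1/2}w_t$ or the integrated series $\sum_{s\le t}\xi_s\Sigma^{1/2}w_s$.*

*(b) Suppose the correlation matrix of $(y_t)$ has eigenvalues at least $c$, and $|\operatorname{corr}(y_s,y_t)|\lesssim|s-t|^{-\alpha}$ for some $\alpha\in(1/2,1)$. Then $\varrho^2\lesssim b^{2-2\alpha}/K$. Stationarity is not required.*

*(c) If $(y_t)$ is ARFIMA$(0,\alpha,0)$ with $0<\alpha<1/2$, then*

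$$\varrho^2\lesssim K^{-1}\Big(\log^2b+\sum_{g=1}^Kg^{4\alpha-2}\Big).$$

*(d) Consider the scalar BEKK model*

$$x_t-\mu=\xi_tH_t^{1/2}e_t,\qquad H_{t+1}=(1-\alpha-\beta)\Sigma+\alpha(x_t-\mu)(x_t-\mu)^\top+\beta H_t,$$

*with $H_1=\Sigma$ and fixed $\alpha,\beta\ge0$ such that $\alpha+\beta<1$. The $e_t$ are independent $N(0,I)$. The $\xi_t>0$ are i.i.d., independent of $(e_t)$, and satisfy $\mathbb E\xi_t^2=1$. Then $\mathbb E\varrho^2\lesssim1/K$.*

In every case $\varrho\to0$ in probability when $\sqrt n\le b\le n^{1/2+c}$ and $c$ is small enough. One estimator therefore attains the independent-data limit law in all these models.

## 4 Two-Sample Tests

### 4.1 Testing principal eigenvalues

Compute (2) in each window, and let $\widehat v_j^{(r)}$ be $v_j$ evaluated at $\widehat\Sigma^{(r)}$. Following Xu, Wen and Feng, use the logarithmic contrast

$$\mathcal Z_j=\frac{\log\widehat\lambda_j^{(1)}-\log\widehat\lambda_j^{(2)}}{(\widehat v_j^{(1)}/n_1+\widehat v_j^{(2)}/n_2)^{1/2}}.$$

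Let $\omega_j$ be the same expression evaluated at the population shapes.

**Theorem 3 (Eigenvalue test).** *In the two-sample model, suppose $\lambda_j^{(1)}$ and $\lambda_j^{(2)}$ are regular spikes and $\omega_j=O(1)$. Then $\mathcal Z_j-\omega_j\Rightarrow N(0,1)$.*

Normal critical values thus give the correct asymptotic level. The local power equals that of the same test applied to independent Gaussian samples.

### 4.2 Testing principal eigenspaces

Suppose window $r$ has a fixed, known number $m_r$ of eigenvalues that are at least $cd$, and that its other eigenvalues are bounded. Let $J\subset\{1,\dots,\min(m_1,m_2)\}$ be nonempty. Assume $|\lambda_j^{(r)}-\lambda_k^{(r)}|\ge cd$ for $j\in J$ and $k\notin J$. Ties inside $J$ and ties outside $J$ are allowed.

Put $n_{12}=(n_1^{-1}+n_2^{-1})^{-1}$ and $\sigma_{jk}=\sqrt{\lambda_j\lambda_k}/(\lambda_j-\lambda_k)$. Define

$$\mathcal T_J=\frac{n_{12}}2\big\|\widehat\Theta_J^{(1)}-\widehat\Theta_J^{(2)}\big\|_F^2-\sum_{r=1}^2\frac{n_{12}}{n_r}\sum_{j\in J}\frac{d-\sum_{k\le m_r}\widehat\lambda_k^{(r)}}{\widehat\lambda_j^{(r)}}.$$

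Let $\widehat F_J$ be the conditional distribution function, given the data, of

$$\Big\|\sum_{r=1}^2\Big(\frac{n_{12}}{n_r}\Big)^{1/2}\sum_{j\in J}\ \sum_{k\le m_r,\,k\notin J}\widehat\sigma_{jk}^{(r)}\,\eta_{jk}^{(r)}\,\widehat u_j^{(r)}\widehat u_k^{(r)\top}\Big\|_F^2,\tag{5}$$

where the $\eta_{jk}^{(r)}$ are independent standard normal variables. For $|J|=1$, this is the form of calibration used in the two papers on independent data.

**Theorem 4 (Eigenspace test).** *In the two-sample model, assume the conditions of this subsection and $|J|<\max(m_1,m_2)$. Under $\mathbb H_{0,J}$,*

$$\sup_x|\mathbb P(\mathcal T_J\le x)-\widehat F_J(x)|\to0\quad\text{in probability}.$$

*Rejecting above an upper quantile of $\widehat F_J$ has the nominal asymptotic level.*

### 4.3 Searching over dates

Fix $\kappa\in(0,1/2)$. For a run $\mathcal W$ of consecutive blocks, let $\widehat\Sigma_{\mathcal W}$ be (2) computed on $\mathcal W$. Let $\mathcal Z_j(k)$ compare the first $k$ blocks with the remaining $K-k$.

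**Theorem 5 (Uniformity over windows).** *Suppose Assumption 1 holds, $\varrho\to0$ in probability, $h\ge n^c$ and $\varepsilon h^4\le n^{-c}$. There is a single independent standard Gaussian sample $z_1,\dots,z_n$, with $b$ vectors assigned to each block, such that*

$$\max_{|\mathcal W|\ge\kappa K}\|\widehat\Sigma_{\mathcal W}-\widetilde\Sigma_{\mathcal W}\|_F=o_{\mathbb P}(d/\sqrt n).$$

*If $\lambda_j\ge cd$ is a regular spike, then, for a standard Brownian bridge $\mathbb B$,*

$$\max_{\kappa K\le k\le(1-\kappa)K}|\mathcal Z_j(k)|\ \Rightarrow\ \sup_{\kappa\le s\le1-\kappa}\frac{|\mathbb B(s)|}{\sqrt{s(1-s)}}.$$

The square of this limit is the statistic tabulated by Andrews (1993).

## 5 Concluding Remarks

Ellipticity lets a large cross-section reveal a common volatility. Theorem 1 shows that the cross-section also removes common serial dependence, and Theorem 2 locates the point where this becomes impossible.

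Three limitations remain. First, factors and idiosyncratic terms must share their temporal covariance, just as they share a radial variable in the independent elliptical model. Second, Assumption 3 excludes rapidly decaying spectra and dimensions $d=O(\sqrt n)$. Third, the results are asymptotic. Our bound $r_n$ decreases slowly, and we have not studied finite-sample performance numerically.

---

# Supplementary Material

## A Proofs

### A.1 Proofs for Section 3

We use four standard facts. In each, $Z$ has independent standard normal entries.

- **(F1)** Let $Z$ be $q\times b$ with $q\ge2b$, and let $W=Z^\top Z/q$. For fixed $p$ and large $b$, the $L^p$ norm of $\|W-I\|$ is $\lesssim\sqrt{b/q}$, and that of $\|W^{-1}\|$ is $\lesssim1$ (Davidson and Szarek, 2001, Theorem II.13; Halko, Martinsson and Tropp, 2011, Proposition 10.4).
- **(F2)** With probability at least $1-e^{-t^2/2}$, we have $\|AZB\|\le\|A\|_F\|B\|+\|A\|\|B\|_F+t\|A\|\|B\|$ (Halko, Martinsson and Tropp, 2011, Propositions 10.1 and 10.3).
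- **(F3)** The second-moment matrix $S$ of $n$ independent $N(0,\Pi)$ vectors satisfies $\mathbb E\|S-\Pi\|\lesssim(\|\Pi\|\operatorname{tr}\Pi/n)^{1/2}+\operatorname{tr}\Pi/n$ (Koltchinskii and Lounici, 2017).
- **(F4)** For a polynomial in Gaussian variables with values in a normed space, all $L^p$ norms with $1\le p<\infty$ are equivalent. The constants depend only on $p$ and the degree (Ledoux and Talagrand, 1991, Section 3.2).

For a random matrix $\Xi$, put

$$[\Xi]=\sup_{\|v\|=\|w\|=1}\{\mathbb E(v^\top\Xi w)^2\}^{1/2}.$$

Summing over columns shows that $\|A^\top\Xi B\|_F$ has $L^2$ norm at most $[\Xi]\|A\|_F\|B\|_F$. Likewise, $\operatorname{tr}(A^\top\Xi A)$ has $L^2$ norm at most $[\Xi]\|A\|_F^2$. For symmetric $Q$, diagonalization gives

$$[ZQZ^\top-(\operatorname{tr}Q)I]\le\sqrt2\,\|Q\|_F.\tag{A.1}$$

The estimator is orthogonally equivariant, so we take $\Sigma$ diagonal in the proof of Theorem 1. We repeatedly use

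$$Kh=\sqrt n,\qquad K^2/n=h^{-2},\qquad h^2/K=h^4/b\le\varepsilon h^4.$$

The next two lemmas are proved in Section A.3.

**Lemma A.1 (One block).** *Let $G_0$ be a $d\times b$ standard Gaussian matrix. Let $P$ project onto $\operatorname{span}(\Sigma^{1/2}G_0)$, and let $\Pi=\mathbb EP$. Then $\Pi$ is diagonal, $0\prec\Pi\prec I$ and $\operatorname{tr}\Pi=b$. As $\varepsilon\to0$:*

*(a) $\Gamma:=\Pi(I-\Pi)^{-1}=\nu\Sigma D^2$, where $\nu>0$ is a scalar and $D$ is diagonal with $\|D-I\|\lesssim1/b$.*

*(b) The centered matrix*

$$U(G_0)=\{\Pi(I-\Pi)\}^{-1/2}(P-\Pi)\{\Pi(I-\Pi)\}^{-1/2}-(G_0G_0^\top/b-I)$$

*satisfies $[U(G_0)]^2\lesssim\varepsilon/b$.*

**Lemma A.2 (Correlation between blocks).** *Let $C$ be fixed. Let $\phi$ be square integrable, with $\phi(G_0O)=\phi(G_0)$ for every orthogonal $b\times b$ matrix $O$. Then*

$$0\le\operatorname{Cov}\{\phi(G_k),\phi(G_l)\}\le b^{-1}\|C_{kl}\|_F^2\operatorname{Var}\phi(G_0).$$

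**Proof of Theorem 1.** Condition on $C$ with $\varrho\le1-\delta$. All bounds below are uniform over such $C$. Call a random matrix $\Xi$ *small* if

$$\|A^\top\Xi B\|_F+|\operatorname{tr}(A^\top\Xi A)|=O_{\mathbb P}(r_n/\sqrt n)$$

for all deterministic $A,B$ of unit Frobenius norm. The bound $[\Xi]\lesssim r_n/\sqrt n$ is sufficient.

*Step 1: linearization.* Write $G=ZC^{1/2}$ with $Z=(z_1,\dots,z_n)$ standard Gaussian. Let $c_s$ be the eigenvalues of $C$. Rotating the columns of $Z$ gives independent standard Gaussian vectors $\zeta_s$ such that

$$F:=GG^\top/n-I=n^{-1}\sum_sc_s\Psi_s,\qquad\Psi_s=\zeta_s\zeta_s^\top-I.$$

Let $\mathcal L=\{s:c_s>2\}$. Since $\sum c_s=n$ and $\sum(c_s-1)^2=\varrho^2K^2$,

$$\begin{gathered}\max_s c_s\le1+\varrho K,\qquad \sum_s c_s^2=n+\varrho^2K^2,\\ 2\sum_{\mathcal L}c_s\le\sum_{\mathcal L}c_s^2\le4K^2,\qquad\sum_s c_s^4\lesssim n+K^4.\end{gathered}\tag{A.2}$$

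Split $F=F_1+F_2$, where $F_2$ contains the terms with $s\in\mathcal L$. Put $\bar U=K^{-1}\sum_kU(G_k)$ and $\Delta=F+\bar U$.

The function $U$ is invariant under right rotations. Lemma A.2 therefore gives $[\bar U]^2\le K^{-1}(1+\varrho^2K^2/n)[U(G_0)]^2$. Together with Lemma A.1 and (A.1), this yields

$$[F]+[F_1]\lesssim n^{-1/2},\qquad[F_2]\lesssim h^{-1}n^{-1/2},\qquad[\bar U]\lesssim(\varepsilon/n)^{1/2}.\tag{A.3}$$

Set $T=\Pi^{1/2}\Delta\Pi^{1/2}$ and $Y=\Pi^{1/2}\Delta$. By the definition of $U$,

$$I-\bar P=(I-\Pi)^{1/2}(I-T)(I-\Pi)^{1/2}.$$

If $T\prec I$, the identity $(I-T)^{-1}=I+T+T(I-T)^{-1}T$ gives

$$\Gamma^{-1/2}M\Gamma^{-1/2}=I+\Delta+Y^\top Y+Y^\top\{(I-T)^{-1}-I\}Y.\tag{A.4}$$

Since $\operatorname{tr}\Pi=b$, (A.3) also gives $\mathbb E\|YA\|_F^2\lesssim1/K$ when $\|A\|_F=1$.

*Step 2: the inverse.* Write $T=T_0+T_1$, where

$$T_0=\frac1n\sum_{\mathcal L}c_s\Pi^{1/2}\zeta_s\zeta_s^\top\Pi^{1/2}\succeq0,\qquad T_1=\Pi^{1/2}(F_1+\bar U)\Pi^{1/2}-\frac{\sum_{\mathcal L}c_s}{n}\,\Pi.$$

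By (F2) and (A.2),

$$\|T_0\|^{1/2}\le n^{-1/2}\big\{\sqrt{b(1+\varrho K)}+\sqrt2K+O_{\mathbb P}(\sqrt K)\big\}.$$

Hence $\|T_0\|\le\varrho+O_{\mathbb P}(1/h)$.

The quantity $\mathbb E\|\Pi^{1/2}F_1\Pi^{1/2}\|$ is convex in its weights, which lie in $[0,2]$. At a vertex of this cube, Jensen's inequality bounds it by its value when all $n$ weights equal 2. It is therefore $\lesssim K^{-1/2}$ by (F3). Also, $\|\Pi^{1/2}\bar U\Pi^{1/2}\|_F=O_{\mathbb P}(\varepsilon^{1/2}h)$ by (A.3). Thus

$$e:=\|T_1\|=O_{\mathbb P}(K^{-1/2}+\varepsilon^{1/2}h+h^{-2})=O_{\mathbb P}(r_n/h).$$

Because $\delta h\to\infty$, the event $\{\|T_0\|\le1-\delta/2,\ e\le\delta/4\}$ has probability tending to one. On this event,

$$(1+e)^{-1}I\preceq(I-T)^{-1}\preceq\{(1-e)I-T_0\}^{-1}.$$

For $0\le x\le1-\delta/2$ we have $(1-e-x)^{-1}\le1+2e+6x/\delta$. The last term $\Xi$ of (A.4) consequently satisfies

$$-\Omega\preceq\Xi\preceq\Omega,\qquad\Omega=Y^\top(2eI+6T_0/\delta)Y.$$

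It follows that $\Xi=\Omega^{1/2}Q\Omega^{1/2}$ with $\|Q\|\le1$. To show that $\Xi$ is small, it suffices to bound $\operatorname{tr}(A^\top\Omega A)$ for $\|A\|_F=1$.

The first part of this trace is $2e\|YA\|_F^2=O_{\mathbb P}(r_n/\sqrt n)$. For the second part, $\|T_0\|\le1$ gives

$$\|T_0^{1/2}YA\|_F^2\le2\|T_0^{1/2}\Pi^{1/2}F_1A\|_F^2+2\|\Pi^{1/2}(F_2+\bar U)A\|_F^2.$$

The matrices $T_0$ and $F_1$ are independent. The first term on the right therefore has mean

$$\lesssim n^{-1}\mathbb E\operatorname{tr}(\Pi T_0)\lesssim bK^2/n^2=1/(Kh^2).$$

The second has mean $\lesssim(h^{-2}+\varepsilon)/K\lesssim1/(Kh^2)$. After division by $\delta$, the contribution is $O_{\mathbb P}\{1/(\delta h\sqrt n)\}$. So $\Xi$ is small.

*Step 3: the quadratic term is a scalar matrix.* We have

$$Y^\top Y=F\Pi F+\bar U\Pi\Delta+F\Pi\bar U.$$

By Cauchy–Schwarz and (A.3), the last two terms contribute $O_{\mathbb P}(\varepsilon^{1/2}/K)$ to both quantities in the definition of smallness. They are therefore small.

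Since $\mathbb E\Psi_s\Pi\Psi_s=bI+\Pi$, (A.2) gives

$$\|\mathbb EF\Pi F-I/K\|\lesssim1/(Kh^2)+1/n.$$

For unit vectors $v,w$ and $s\ne t$, Gaussian moments give

$$\mathbb E(v^\top\Psi_s\Pi\Psi_sw)^2\lesssim b^2,\qquad\mathbb E(v^\top\Psi_s\Pi\Psi_tw)^2\le4\operatorname{tr}\Pi^2\le4b.$$

In the double sum defining $F\Pi F$, the terms with $s=t$ are independent. Terms belonging to different unordered pairs $s\ne t$ are uncorrelated. Hence

$$\operatorname{Var}(v^\top F\Pi Fw)\lesssim\frac{b^2\sum c_s^4+b(\sum c_s^2)^2}{n^4}\lesssim\frac1n\Big(\frac1{h^2}+\frac1K\Big).$$

Thus $Y^\top Y-I/K$ is small. By (A.3) and (A.4), the matrix $\Gamma^{-1/2}M\Gamma^{-1/2}-(1+1/K)I-F$ is small.

*Step 4: normalization.* Conjugation by the matrix $D$ of Lemma A.1 preserves smallness. The matrices $D^2-I$ and $(1+1/K)^{-1}DFD-F$ are small, because $1/b=1/(h\sqrt n)$ and $1/K\lesssim1/h$. Moreover,

$$F-(ZZ^\top/n-I)=Z(C-I)Z^\top/n$$

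is small by (A.1). It follows that

$$\{\nu(1+1/K)\}^{-1}M=S+\Sigma^{1/2}\Xi'\Sigma^{1/2},\qquad\Xi'\text{ small}.$$

Taking $A=\Sigma^{1/2}/\sqrt d$ shows that the trace of the left side is $\operatorname{tr}S+O_{\mathbb P}(dr_n/\sqrt n)$. Also $\operatorname{tr}S/d=1+O_{\mathbb P}(n^{-1/2})$. Therefore

$$\widehat\Sigma-\widetilde\Sigma=O_{\mathbb P}(r_n/\sqrt n)\,S+O_{\mathbb P}(1)\,\Sigma^{1/2}\Xi'\Sigma^{1/2},$$

with scalar coefficients. Since $[\Sigma^{-1/2}S\Sigma^{-1/2}]\lesssim1$, this proves (3).

Finally, consider model (1), and let $Z$ now denote its $d\times N$ Gaussian matrix. Then $G=ZQ$, where $Q=R^{1/2}(L_1,\dots,L_K)$ and $Q^\top Q=C$. The matrix $QQ^\top/n-I_N/N$ has trace zero, and its squared Frobenius norm is

$$1/n-1/N+\varrho^2K^2/n^2\lesssim1/(nh^2).$$

By (A.1), $F-(ZZ^\top/N-I)$ is small. Since $XR^{-1}X^\top=\Sigma^{1/2}ZZ^\top\Sigma^{1/2}$, Step 4 applies to the oracle estimator as well. ∎

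**Proof of Corollary 1.** Partition $\widehat\Sigma$ according to the span of $u_1,\dots,u_m$ and its complement. By (A.1) and (3), the errors relative to $\Sigma$ in the leading, off-diagonal and remaining blocks have Frobenius norms

$$O_{\mathbb P}(\lambda_j/\sqrt n),\qquad O_{\mathbb P}\big(\sqrt{\lambda_jd/n}\big),\qquad O_{\mathbb P}(d/\sqrt n)=o_{\mathbb P}(\lambda_j).$$

The spectra of the two diagonal blocks are thus separated by a multiple of $\lambda_j$. Deleting the off-diagonal block moves each eigenvalue by at most its squared norm divided by this separation (Mathias, 1998). That is $O_{\mathbb P}(d/n)=o_{\mathbb P}(\lambda_j/\sqrt n)$.

First-order perturbation in the leading block, followed by (3), gives

$$\widehat\lambda_j=u_j^\top\widetilde\Sigma u_j+o_{\mathbb P}(\lambda_j/\sqrt n).$$

Expanding the trace normalization and the logarithm gives the stated expansion. The variables $\psi_j(z_t)$ are centered and have bounded fourth moments. Their variance is $v_j\ge2(1-\lambda_j/d)^2\ge2c^2$, so Lyapunov's theorem applies. ∎

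**Proof of Theorem 2.** Let $Z$, $w\sim N(0,I_d)$ and $f\sim N(0,I_N)$ be independent. Put $\mu=0$ and

$$X=Z+\sqrt\theta\,wf^\top.$$

Given $w$, the columns are independent $N(0,I+\theta ww^\top)$ vectors. This is model (1) with $\varrho=0$ and

$$\lambda_1=\frac{d(1+\theta\|w\|^2)}{d+\theta\|w\|^2}=\{1+o_{\mathbb P}(1)\}\frac{\theta d}{1+\theta}.$$

Given $f$, the same matrix follows model (1) with $\Sigma=I$ and $R=I+\theta ff^\top$. Let $f_k$ be the centered restriction of $f$ to block $k$, and put $p_k=\theta\|f_k\|^2/(1+\theta\|f_k\|^2)$. Blocks $k\ne l$ have one nonzero canonical correlation, namely $\sqrt{p_kp_l}$.

Each $\|f_k\|^2$ is $\chi^2_b$, and $K\le b$ eventually. So $\max_k\|f_k\|^2\le2b$ with probability tending to one. On this event,

$$1-\varrho\ge(1+2\theta b)^{-1}\ge\delta.$$

With probability tending to one, both conditional models belong to $\mathcal P$, and their values of $\lambda_1$ differ by more than $2\theta d/5$. An estimator cannot be within $\theta d/5$ of both. Its two averaged error probabilities therefore sum to at least $1-o(1)$, which proves the bound.

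For (b), take $\delta=0$ and $\theta=1$. For (a), take $\theta=c/\sqrt n$ with $c$ small. On $\mathcal P$ we then have $\lambda_1=o(d)$, so (F3) gives $\|\widetilde\Sigma-\Sigma\|=o_{\mathbb P}(d/\sqrt n)$. An estimator satisfying (4) would estimate $\lambda_1$ with error $o_{\mathbb P}(\theta d)$, contradicting the bound. ∎

**Proof of Proposition 1.** (a) Given $(\xi_t)$, the spaces $\Sigma^{-1/2}V_k$ are independent, rotation invariant and almost surely of dimension $b$. They thus have the law of the spans of independent standard Gaussian matrices. Such matrices can be constructed on an extension of the probability space.

Cases (b) and (c) are instances of (1), and we show below that (d) is too. Work in the Hilbert space generated by one coordinate series, given $R$. There $\|C_{kl}\|_F^2$ is the trace of the product of the projectors onto the contrasts of blocks $k$ and $l$. This trace increases when either subspace is enlarged.

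In (b) and (c), the contrasts of block $k$ lie in $\operatorname{span}\{y_t:t\in\mathcal I_k\}$, also for the integrated series. Writing $R^y_{kl}$ for the blocks of the correlation matrix of $y$, we get

$$\|C_{kl}\|_F\le\|(R^y_{kk})^{-1/2}R^y_{kl}(R^y_{ll})^{-1/2}\|_F.\tag{A.5}$$

(b) At most $2K\min(u,b+1)$ ordered pairs at lag $u$ lie in different blocks. Hence

$$\varrho^2\lesssim K^{-1}\sum_{u\ge1}\min(u,b+1)u^{-2\alpha}\lesssim b^{2-2\alpha}/K.$$

(c) The spectral density satisfies $f(\vartheta)\gtrsim|\vartheta|^{-2\alpha}$. The autocorrelation at lag $u$ is proportional to a ratio of gamma functions, which the beta integral expresses as a constant multiple of

$$\int_0^1x^{u+\alpha-1}(1-x)^{-2\alpha}\,dx.$$

Let $v_x=(1,x,\dots,x^b)^\top$ and $\ell_x=\min\{b+1,(1-x)^{-1}\}$. The Fourier transform of $v_x$ satisfies $|\widehat v_x(\vartheta)|\lesssim\min(\ell_x,1/|\vartheta|)$. Parseval's identity and Cauchy–Schwarz give

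$$v_x^\top(R^y_{kk})^{-1}v_x\lesssim\int_{-\pi}^{\pi}\frac{|\widehat v_x|^2}{f}\lesssim\ell_x^{1-2\alpha}.$$

Suppose $g$ blocks lie between blocks $k<l$. Reverse the order within block $k$, which leaves $R^y_{kk}$ unchanged. The integral formula then writes $R^y_{kl}$ as a positive mixture of the matrices $v_xv_x^\top$. By (A.5),

$$\|C_{kl}\|_F\lesssim\int_0^1x^{g(b+1)}(1-x)^{-2\alpha}\ell_x^{1-2\alpha}\,dx.$$

This is $\lesssim\log b$ for $g=0$, and $\lesssim g^{2\alpha-1}$ for $g\ge1$. Summing the squares proves (c).

(d) We use a random-coefficient representation, as Pedersen and Wintenberger (2018) do for BEKK-ARCH. Put $a_{ts}=\alpha\beta^{t-1-s}$ and $\gamma_t=1-\sum_{s<t}a_{ts}\ge1-\alpha-\beta$. Then

$$H_t=\gamma_t\Sigma+\sum_{s<t}a_{ts}(x_s-\mu)(x_s-\mu)^\top.$$

Let $\eta_{ts}$ be independent standard normal scalars, common to all coordinates. Generate each coordinate of $\Sigma^{-1/2}(x_t-\mu)$ by

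$$y_t=\xi_t\Big(\gamma_t^{1/2}\epsilon_t+\sum_{s<t}a_{ts}^{1/2}\eta_{ts}y_s\Big),$$

using its own independent standard normal sequence $(\epsilon_t)$. This reproduces the conditional law of $x_t$ given its past. Given $(\xi,\eta)$, the coordinate series are i.i.d. Gaussian, so (1) holds. By induction, $\mathbb Ey_t^2=1$.

Fix $k<l$. Let $t_0=\max\mathcal I_k$ and $t_1=\min\mathcal I_l$. Given $(\xi,\eta)$, let $Q$ project onto $\operatorname{span}\{\epsilon_s:s\le t_0\}$, and put $p_t=\mathbb E(Qy_t)^2$.

For $t>t_0$ we have $p_t=\sum_{s<t}a_{ts}p_s$, and hence $p_{t+1}=(\alpha+\beta)p_t$. It follows that $p_{t_1}\le(\alpha+\beta)^{t_1-t_0-1}$.

The variables

$$\widetilde y_t=\epsilon_t+\gamma_t^{-1/2}\sum_{s<t_1}a_{ts}^{1/2}\eta_{ts}y_s,\qquad t\in\mathcal I_l,$$

span the same space as $\{y_t:t\in\mathcal I_l\}$. Their conditional covariance matrix is $\succeq I$. Therefore

$$\mathbb E\|C_{kl}\|_F^2\le\sum_{t\in\mathcal I_l}\mathbb E(Q\widetilde y_t)^2=\sum_{t\in\mathcal I_l}\frac{\beta^{t-t_1}p_{t_1}}{\gamma_t}\lesssim(\alpha+\beta)^{(l-k-1)(b+1)}.$$

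Summing over pairs gives $\mathbb E\varrho^2\lesssim1/K$. ∎

### A.2 Proofs for Section 4

We first couple all windows to one Gaussian sample. Write $G=ZC^{1/2}$ for the whole series. For a window $\mathcal W$, let $E$ be the diagonal projector selecting its columns. Then

$$G_{\mathcal W}G_{\mathcal W}^\top-ZEZ^\top=Z(C^{1/2}EC^{1/2}-E)Z^\top.$$

The middle matrix has trace zero. With $Q=C^{1/2}-I$, it equals $QEQ+QE+EQ$. We have $0\preceq QEQ\preceq Q^2$, and both $|\sqrt x-1|$ and $(\sqrt x-1)^2$ are at most $|x-1|$. Hence

$$\|C^{1/2}EC^{1/2}-E\|_F\le3\|C-I\|_F=3\varrho K.\tag{A.6}$$

A window containing a fraction at least $\kappa$ of the blocks has index at most $\varrho/\kappa$. It therefore satisfies Assumption 2 with $\delta=1/2$. By (A.1) and (A.6), Step 4 of the proof of Theorem 1 applies with the columns of $Z$ selected by $E$. Disjoint windows are thus coupled to independent Gaussian samples.

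**Proof of Theorem 3.** Apply Corollary 1 in each window with this coupling. The two leading sums are independent and asymptotically normal. Since $\|\widehat\Sigma^{(r)}-\Sigma^{(r)}\|_F=o_{\mathbb P}(d)$ and $v_j^{(r)}\ge2c^2$, the variance estimators are ratio consistent. Slutsky's theorem completes the proof. ∎

**Proof of Theorem 4.** Consider one window. The gap around $J$ is of order $d$. First-order perturbation of the spectral projector and (4) give, in Frobenius norm,

$$\widehat\Theta_J-\Theta_J=L+L^\top+o_{\mathbb P}(n^{-1/2}),\qquad L=\sum_{j\in J,\,k\notin J}\frac{u_j^\top Su_k}{\lambda_j-\lambda_k}\,u_ju_k^\top.$$

Put $g_i=(u_i^\top z_t)_{t\le n}$, so that $u_j^\top Su_k=\sqrt{\lambda_j\lambda_k}\,g_j^\top g_k/n$. The Gram matrix of $(g_j/\sqrt n)_{j\in J}$ is $I+O_{\mathbb P}(n^{-1/2})$. Orthonormalize these vectors. Their inner products $\eta_{jk}$ with the $g_k$, $k\notin J$, are then exactly independent standard normal variables. Since $\sum_{k\notin J}\max_{j\in J}\sigma_{jk}^2=O(1)$,

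$$\sqrt n\,L=\sum_{j\in J,\,k\notin J}\sigma_{jk}\eta_{jk}u_ju_k^\top+o_{\mathbb P}(1).$$

Under the null, $L^{(r)}=\Theta_JL^{(r)}(I-\Theta_J)$ with the same $\Theta_J$ in both windows. The first term of $\mathcal T_J$ therefore equals $n_{12}\|L^{(1)}-L^{(2)}\|_F^2+o_{\mathbb P}(1)$.

In the Gaussian sum above, the terms with $k>m$ have variances $O(1/d)$. The squared norm of their sum has variance $O(1/d)$ and mean

$$\sum_{j\in J}\lambda_j^{-1}\Big(d-\sum_{k\le m}\lambda_k\Big)+O(1/d).$$

This part is orthogonal to the other terms of its own window. Its inner product with the Gaussian sum of the other window has mean zero and variance $O(1/d)$. The centering in $\mathcal T_J$ is consistent, so $\mathcal T_J=\mathcal Q+o_{\mathbb P}(1)$, where $\mathcal Q$ has the law of (5) at the population values.

Pass to a subsequence along which $n_{12}/n_r$ and all $\lambda_k^{(r)}/d$, $k\le m_r$, converge. In each window, group the indices with equal limits. Each group lies inside $J$ or outside $J$, and its spectral projector is consistently estimated. The limit of $\sigma_{jk}^2$ depends only on the groups of $j$ and $k$.

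The covariance operators of the Gaussian matrix in (5) and of its population version thus differ by $o_{\mathbb P}(1)$ in norm. Both have bounded rank. Their traces stay away from zero because $|J|<\max(m_1,m_2)$.

Along a further subsequence, the two squared norms therefore have the same nonzero weighted chi-square limit. Its distribution function is continuous and strictly increasing on $(0,\infty)$. Both claims follow. ∎

**Proof of Theorem 5.** Condition on $C$ with $\varrho\le\kappa/2$. Apply the proof of Theorem 1 to each of the at most $K^2$ windows, using (A.6) in Step 4. The matrices $\Pi$, $\Gamma$ and $D$ do not depend on the window, and $r_n$ is now at most a negative power of $n$. The random quantities bounded in that proof are of three kinds.

First, there is $\|T_0\|$. Taking $t=3\sqrt{\log K}$ in (F2) shows that $\|T_0\|\le3/4$ for all windows, with probability tending to one.

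Second, there are norms and traces of $A^\top\bar U_{\mathcal W}B$, where $A$ and $B$ do not depend on the window. Every window is a union of at most two dyadic runs of each length. By Lemma A.2, the second moments of $\sum_k\phi(G_k)$, for centered invariant $\phi$, add up over the dyadic runs of one length to at most

$$(K+\varrho^2K^2/b)\operatorname{Var}\phi\le2K\operatorname{Var}\phi.$$

Apply this entrywise and sum over the $O(\log K)$ lengths. The maximum over windows costs a factor $O_{\mathbb P}(\log K)$.

Third, all remaining quantities are norms of Gaussian polynomials of bounded degree, or square roots of such norms. Each was bounded through its first or second moment. By (F4) and a union bound, their maxima cost a factor $O_{\mathbb P}(K^{2/p})$ for any fixed $p$.

Choose $p$ large. The finitely many products of these factors are absorbed by $r_n$, which proves the first claim.

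By Doob's inequality, both $\|S_{\mathcal W}-\Sigma\|_F$ and $|\operatorname{tr}S_{\mathcal W}-d|$ are $O_{\mathbb P}(d/\sqrt n)$ uniformly over windows. The gap at $\lambda_j$ is of order $d$. The expansion in Corollary 1 and the consistency of $\widehat v_j$ therefore hold uniformly. The second claim follows from the invariance principle for the triangular array $\psi_j(z_t)/\sqrt{v_j}$, which has bounded fourth moments. ∎

### A.3 Proofs of auxiliary lemmas

**Proof of Lemma A.1.** Changing the signs of rows of $G_0$ conjugates $P$ by a sign matrix, so $\Pi$ is diagonal. Its trace is the rank of $P$, namely $b$.

Let $m$ attain the minimum defining $\varepsilon$, and put $s_i=b\lambda_i/\sum_{l>m}\lambda_l$. Then

$$m+1\le\varepsilon b,\qquad s_i\le\varepsilon\ \ (i>m),\qquad\sum_{i>m}s_i=b.$$

Let $g_i\in\mathbb R^b$ be the rows of $G_0$. In this proof, $O(x)$ denotes a quantity whose $L^p$ norm is $\lesssim x$ for each fixed $p$, uniformly in the indices. For $|\mathcal S|\le3$, define

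$$H_{\mathcal S}=\Big(\frac1b\sum_{l\notin\mathcal S}s_lg_lg_l^\top\Big)^{-1},\qquad W_{\mathcal S}=\frac1b\sum_{l>m,\ l\notin\mathcal S}s_lg_lg_l^\top.$$

*Step 1: $H_{\mathcal S}$ is close to $I$.* The weights $s_l$ in $W_{\mathcal S}$ sum to some $\sigma\in[b-3\varepsilon,b]$. With $q=\lfloor b/(2\varepsilon)\rfloor$, the vector $(qs_l/\sigma)_l$ has entries in $[0,1]$ and sum $q$. It is therefore a convex combination of indicators of $q$-element sets.

Thus $(b/\sigma)W_{\mathcal S}$ is a convex combination of matrices distributed as $W$ in (F1). Both $\|W-I\|$ and $\|W^{-1}\|$ are convex in $W\succ0$. Hence

$$\|W_{\mathcal S}-I\|=O(\sqrt\varepsilon),\qquad\|W_{\mathcal S}^{-1}\|=O(1).$$

The matrix $W_{\mathcal S}^{-1}-H_{\mathcal S}$ has rank at most $m$ and lies between $0$ and $W_{\mathcal S}^{-1}$. Consequently

$$\|H_{\mathcal S}\|=O(1),\qquad\|H_{\mathcal S}-I\|_F=O(\sqrt{\varepsilon b}),\tag{A.7}$$

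and at least $b-m$ eigenvalues of $H_{\mathcal S}$ are no smaller than $1/\|W_{\mathcal S}\|$.

*Step 2: quadratic forms.* Let $|\mathcal S|\le2$, $l\notin\mathcal S$ and $H=H_{\mathcal S\cup\{l\}}$. By the Sherman–Morrison formula,

$$\operatorname{tr}H-\operatorname{tr}H_{\mathcal S}=\frac{s_l\,g_l^\top H^2g_l/b}{1+s_l\,g_l^\top Hg_l/b}=O\{\min(1,s_l)\}.$$

Also $\sum_l\min(1,s_l)^2\le2\varepsilon b$. Reveal the rows one at a time and apply Burkholder's inequality. This gives $\operatorname{tr}H_{\mathcal S}-\mathbb E\operatorname{tr}H_{\mathcal S}=O(\sqrt{\varepsilon b})$.

Put $a=\mathbb E\operatorname{tr}H_\varnothing/b$. The last display gives $\mathbb E\operatorname{tr}H_{\mathcal S}/b=a+O(1/b)$, and (A.7) gives $a=1+O(\sqrt\varepsilon)$.

For $i,j\in\mathcal S$, set $q_{ij}=g_i^\top H_{\mathcal S}g_j/b$ and $f_{ij}=g_i^\top g_j/b-\mathbb 1_{i=j}$. The rows $g_i,g_j$ are independent of $H_{\mathcal S}$. Given $H_{\mathcal S}$, the centered form $g_i^\top(H_{\mathcal S}-I)g_j$ has $L^p$ norm $\lesssim\|H_{\mathcal S}-I\|_F$. Hence

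$$q_{ij}=a\mathbb 1_{i=j}+f_{ij}+O(\sqrt{\varepsilon/b}),\qquad\mathbb Eq_{ii}=a+O(1/b),\qquad1/q_{ii}=O(1).\tag{A.8}$$

The last bound holds because $bq_{ii}\|W_{\mathcal S}\|$ dominates a $\chi^2_{b-m}$ variable. Note also that $f_{ij}=O(b^{-1/2})$.

*Step 3: entries of $P$.* The Woodbury identity gives

$$(I-P)_{\mathcal S\mathcal S}=\big\{I+(\sqrt{s_is_j}\,q_{ij})_{i,j\in\mathcal S}\big\}^{-1}.\tag{A.9}$$

Let $\pi_i=as_i/(1+as_i)$. For every $x>0$,

$$1-\frac1{1+s_ix}=\pi_i+\pi_i(1-\pi_i)\Big\{\frac{x-a}{a}-\frac{s_i(x-a)^2}{a(1+s_ix)}\Big\}.\tag{A.10}$$

At $x=q_{ii}$ the last fraction is $O(1/b)$, since $s_i/(1+s_ix)\le1/x$.

Take $\mathcal S=\{i\}$. The left side of (A.10) is then $P_{ii}\in(0,1)$. Taking expectations gives

$$\Pi_{ii}=\pi_i+O\{\pi_i(1-\pi_i)/b\}.$$

Hence $\Gamma_{ii}=as_i\{1+O(1/b)\}$, which proves (a). Subtracting the expectation in (A.10) and using (A.8) gives $U_{ii}=O(\sqrt{\varepsilon/b})$.

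Now take $\mathcal S=\{i,j\}$ with $i\ne j$. Inverting the $2\times2$ matrix in (A.9) gives

$$P_{ij}=\frac{\sqrt{s_is_j}\,q_{ij}\,(1-P_{ii})}{1+s_jq_{jj}}.$$

By (A.10), the factors $1-P_{ii}$ and $(1+s_jq_{jj})^{-1}$ equal $1-\pi_i$ and $1-\pi_j$, respectively, up to factors $1+O(b^{-1/2})$. Since $as_i=\pi_i/(1-\pi_i)$,

$$P_{ij}=\{\pi_i(1-\pi_i)\pi_j(1-\pi_j)\}^{1/2}\,a^{-1}q_{ij}\{1+O(b^{-1/2})\}.$$

With (A.8) and $\varepsilon\ge1/b$, this gives $U_{ij}=O(\sqrt{\varepsilon/b})$.

Finally, sign symmetry makes the entries $U_{ij}$, $i<j$, uncorrelated. For unit vectors $v,w$, the off-diagonal part of $v^\top Uw$ therefore has $L^2$ norm $\lesssim\sqrt{\varepsilon/b}$. So does the diagonal part, because $\sum_i|v_iw_i|\le1$. This proves (b). ∎

**Proof of Lemma A.2.** The symmetrization used here is in the spirit of Dembo, Kagan and Shepp (2001). By a singular value decomposition and the invariance of $\phi$, we may assume $C_{kl}=\operatorname{diag}(\rho_1,\dots,\rho_b)$ with $0\le\rho_s\le1$.

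Expand $\phi$ in orthonormal Hermite polynomials, with coefficients $\phi_\alpha$ indexed by $d\times b$ arrays $\alpha$. Let $|\alpha_s|$ be the sum of column $s$. Mehler's formula gives

$$\operatorname{Cov}\{\phi(G_k),\phi(G_l)\}=\sum_{\alpha\ne0}\phi_\alpha^2\prod_s\rho_s^{|\alpha_s|}.$$

Invariance under column sign changes forces every $|\alpha_s|$ to be even when $\phi_\alpha\ne0$. So each contributing $\alpha$ has a column with $|\alpha_s|\ge2$, and the product is at most $\rho_s^2$.

Invariance under column permutations lets us average over the position of that column. The average is at most $b^{-1}\sum_s\rho_s^2$, which proves the bound. ∎
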